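\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\SA}{\mathcal{A}}
\newcommand{\SB}{\mathcal{B}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\SM}{\mathcal{M}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\PEnd}{PEnd}
\DeclareMathOperator{\Prym}{Prym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\id}{Id}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
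\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\title[Moduli of parabolic bundles in every positive genus]{Isomorphisms between moduli spaces of parabolic vector bundles with fixed degree in every positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the isomorphisms and the $2$-birational maps (isomorphisms in codimension one) between moduli spaces of parabolic vector bundles with fixed degree on curves of positive genus, for arbitrary rank, flag types and weights. Outside an explicit list, every such map is a composition of pullback, tensorization, dualization, Hecke transformations and the action of an automorphism of the Jacobian fixing the $r$-torsion. The spaces in the list are bundles of flag varieties over the Picard variety, and we compute their isomorphisms too. In genus zero we obtain the classification for full flags, in dimension at least two, when the non-stable bundles have codimension at least two.
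\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective curve of genus $g$ with Jacobian $J$, and let $D\subset X$ be a finite, possibly empty, set. Let $\SM=\SM(X,D,r,\alpha,d)$ be the moduli space of semistable parabolic bundles of rank $r\ge2$ and degree $d$. The system of weights $\alpha$ includes the multiplicities, and the flag at each point of $D$ is nontrivial. We write $\SM_\xi$ for the fiber of $\det:\SM\to\Pic^d(X)$ over $\xi$, and $\SM'=\SM(X',D',r',\alpha',d')$ for a second moduli space. A map $\SM\dashrightarrow\SM'$ is \emph{$k$-birational} if it is an isomorphism between open subsets whose complements have codimension at least $k$.

There are two known sources of such maps. The first consists of the \emph{basic transformations}, that is, the compositions of
\begin{itemize}
\item pullback by an isomorphism of marked curves,
\item tensorization by a line bundle,
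\item dualization, and
\item Hecke transformations along the parabolic filtrations.
\end{itemize}
The second consists of the automorphisms $\SA^\xi_\rho$ of $\SM$. Here $\rho$ is an automorphism of $J$ which is the identity on $J[r]$, and $\SA_\rho^\xi(E\otimes L)=E\otimes\rho(L)$ for $E\in\SM_\xi$ and $L\in J$.

For $D=\emptyset$ and $g\ge3$, the automorphisms of $\SM$ and $\SM_\xi$ were computed by Kouvidakis and Pantev \cite{KP95}; see also \cite{HR04,BGM13}, and \cite{ABG25,GGL26} for recent work on stacks and twisted bundles. In the parabolic case Alfaya \cite{Alf22}, building on the fixed determinant theorem of Alfaya and G\'omez \cite{AG21}, proved that the transformations above give all $3$-birational maps when the genus is at least $6$, the flags are full and the weights are generic. In genus $0$ and $1$ the results known to us concern small rank and fixed determinant. Automorphisms in rank two on $\PP^1$ are computed in \cite{AFKM21}, and elliptic curves are treated in rank two in \cite{Fer21,FJ20} and in rank three with one point in \cite{AKL26}.

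In this paper we solve the classification problem for all curves of positive genus, with no hypothesis on the flags or the weights, and for $2$-birational maps. The answer requires a list of exceptions.

\begin{definition}
\label{def:exceptional}
Let $g\ge1$. We call $\SM$ \emph{exceptional} in the following cases.
\begin{enumerate}
\item[(E1)] $g=2$, $r=2$, $D=\emptyset$ and $d$ is even.
\item[(E2)] $g=1$ and $D=\emptyset$.
\item[(E3)] $g=1$, $D\ne\emptyset$ and, after some Hecke transformation, $\gcd(r,d)=1$ and
$$\sum_{x\in D}\ \sum_{i\le k<j}\big(a_j(x)-a_i(x)\big)\le1 .$$
Here $a_1(x)\le\dots\le a_r(x)$ are the weights repeated with their multiplicities, and $0<k<r$ is defined by $kd\equiv-1\pmod r$.
\item[(E4)] $g=1$, $r=4$, $d$ is even and $D$ is one point, with multiplicities $(2,2)$.
\end{enumerate}
\end{definition}

Our main result is the following (Theorem \ref{thm:maps}).

\begin{theorem}
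\label{thm:main}
Suppose that $g\ge1$ and that $\SM$ is not exceptional. Let $\Phi:\SM\dashrightarrow\SM'$ be a $2$-birational map. Then $\SM'$ is not exceptional, $r=r'$, $(X,D)\cong(X',D')$ and
$$\Phi=T\circ\SA_\rho^\xi$$
for a basic transformation $T$, a line bundle $\xi\in\Pic^d(X)$ and an automorphism $\rho$ of $J$ which is the identity on $J[r]$. The formula holds wherever $\Phi$ is defined. The map $\Phi$ is an isomorphism if and only if $T$ identifies the $\alpha$-semistable bundles with the $\alpha'$-semistable ones.
\end{theorem}

The remaining spaces are described as follows (Proposition \ref{prop:flags} and Theorem \ref{thm:excMaps}).

\begin{theorem}
If $\SM$ is exceptional, then $\SM_\xi$ is a product of flag varieties and every $2$-birational map $\SM\dashrightarrow\SM'$ is an isomorphism. These isomorphisms correspond to the pairs formed by an isomorphism $J\cong J'$ and an isomorphism $\SM_\xi\cong\SM'_{\xi'}$ which is equivariant for the natural actions of $H^1(X,\ZZ)\cong H^1(X',\ZZ)$.
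\end{theorem}

The conclusion of Theorem \ref{thm:main} fails in each of the four exceptional families. For instance, two different curves of genus two can have isomorphic moduli spaces of type (E1) (Remark \ref{rmk:sharp}). It also fails for arbitrary birational maps, since for $g\ge2$, $D\neq\emptyset$ and full flags, $\SM$ is birational to the product of $J$ and a projective space \cite{Hof07}.

The proof also gives a result in genus zero.

\begin{theorem}
\label{thm:zero}
Let $X=X'=\PP^1$, and let $\SM$ and $\SM'$ have full flags and dimension at least two. Suppose that on both sides the non-stable bundles have codimension at least two in the stack of quasiparabolic bundles, as happens for weights close to $\alpha_i(x)=i/r$. Then every $2$-birational map $\SM\dashrightarrow\SM'$ is a basic transformation.
\end{theorem}

We do not classify the maps between the other moduli spaces in genus zero.

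As in \cite{KP95,HR04,BGM13,AG21}, we lift $\Phi$ to the Hitchin system and apply projective duality to the discriminant. The proofs in \cite{BGM13,AG21} go on to reconstruct the bundle of endomorphisms from the values of Higgs fields, and in low genus there are too few Higgs fields for this. Instead, we use all the slices of the discriminant to recover the critical values of the characteristic polynomial, and hence the spectral curves. After a basic transformation, $\Phi$ acts on their Prym varieties by translations. We show that these translations come from divisors, which yields an isomorphism between $E$ and $\Phi(E)$ away from $D$ depending on a Higgs field. By Hartogs' theorem and homogeneity, it does not depend on the Higgs field.

Section \ref{sec:moduli} fixes the notation, and Section \ref{sec:exc} treats the exceptional spaces. Section \ref{sec:hitchin} establishes the properties of the Hitchin system that we need. The spectral curves are recovered in Section \ref{sec:torelli}, and the classification is completed in Section \ref{sec:maps}.

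\section{Parabolic vector bundles and basic transformations}
\label{sec:moduli}

Put $n=|D|$ and $X^\circ=X\setminus D$. Let $K$ be the canonical bundle and $t$ a local coordinate at $x\in D$. A quasiparabolic bundle is a vector bundle $E$ together with a decreasing chain of lattices $(E_{x,i})_{i\in\ZZ}$ at each $x\in D$, where $E_{x,0}$ is the completed stalk and $E_{x,i+l_x}=tE_{x,i}$, with $l_x\ge2$. The space $\gr_{x,i}=E_{x,i-1}/E_{x,i}$ has dimension $m_i(x)>0$ and a real weight $\alpha_i(x)$, with $\alpha_i<\alpha_{i+1}$ and $\alpha_{i+l_x}=\alpha_i+1$. Stability is defined by the slope
$$\mu(E)=\frac1r\Big(\deg E+\sum_{x\in D}\sum_{i=1}^{l_x}m_i(x)\alpha_i(x)\Big),$$
and depends only on the gaps $\alpha_{i+1}-\alpha_i$. Subbundles and quotients carry induced chains, in which some multiplicities may vanish. We write $\PHom$ and $\PEnd$ for the sheaves of maps preserving the chains, and $\chi(F,G)=\chi(\PHom(F,G))$.

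The stack $\SB$ of quasiparabolic bundles with the given invariants is smooth and irreducible of dimension $-\chi(E,E)$. Its semistable locus has the normal projective variety $\SM$ as good moduli space (cf.\ \cite{MS80}). The stable locus $\SM^s$ is smooth, of dimension $\dim\SB+1$ if it is nonempty.

A Hecke transformation shifts the indices of the chains. Every basic transformation is an isomorphism of stacks, and an isomorphism of moduli spaces if the weights are transported along with it. We use this freely to replace $\SM$ or $\SM'$ by an isomorphic space. If $\rho\in\Aut(J)$ is the identity on $J[r]$, then $\rho=\id+r\tilde\rho$ for an endomorphism $\tilde\rho$, and $\SA_\rho^\xi(E)=E\otimes\tilde\rho(\det E\otimes\xi^{-1})$ \cite[\S5]{Alf22}.

A \emph{splitting} $(F,G)$ is a decomposition of the rank, degree and multiplicities of $E$ as a sum of two such sets of invariants, with ranks $r_F,r_G>0$. With indices in $\{1,\dots,l_x\}$, and braces denoting the fractional part, Riemann--Roch gives
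\begin{align}
-\chi(F,G)&=r_Fr_G(g-1)+r_Gd_F-r_Fd_G+\sum_{x}\sum_{i>j}m_i^Fm_j^G\label{eq:chi1}\\
&=r_Fr_G\big(g-1+\mu(F)-\mu(G)\big)+\sum_x\sum_{i\ne j}m_i^Fm_j^G\{\alpha_j-\alpha_i\}.\label{eq:chi2}
\end{align}
The extensions $0\to F\to E\to G\to0$ form a stack of dimension $\dim\SB+\chi(F,G)$, so they sweep out a locus of codimension at least $-\chi(F,G)$. In particular, if $g\ge2$, or if $g=1$ and $D\ne\emptyset$, a general bundle is stable and therefore simple. Put
\begin{gather*}
F\cdot G=-\chi(F,G)-\chi(G,F)=(2g-2)r_Fr_G+\sum_x\sum_{i\ne j}m_i^Fm_j^G,\\
\kappa=(2g-2)(r-1)+\sum_x\big(r-\max_im_i(x)\big).
\end{gather*}

\begin{lemma}
\label{lemma:cut}
Suppose that $g\ge1$, or that $g=0$, $n\ge3$ and the flags are full. Then $F\cdot G\ge\kappa$ for every splitting.
\end{lemma}

\begin{proof}
For $g=0$ we have $F\cdot G=(n-2)r_Fr_G\ge\kappa$. For $g\ge1$ it suffices to show that $\sum_{i\ne j}m_i^Fm_j^G\ge\nu:=r-\max_i m_i$ at each point. The sum counts the pairs of different weights, one from $F$ and one from $G$. Assume $r_F\le r_G$. If $r_F\le\nu$, there are at least $r_F(\nu-r_F+1)\ge\nu$ pairs. Otherwise a weight of maximal multiplicity occurs in both $F$ and $G$, and it can be paired with each of the other $\nu$ weights.
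\end{proof}

\begin{lemma}[{cf.\ \cite[\S4]{Alf22}}]
\label{lemma:det}
A birational map $\SM\dashrightarrow\SM'$ covers an isomorphism $\Pic^d(X)\to\Pic^{d'}(X')$. In particular $g=g'$.
\end{lemma}

\begin{proof}
The fibers of $\det$ are unirational, so their maps to abelian varieties are constant. Thus the map and its inverse descend. A birational map of abelian varieties is an isomorphism.
\end{proof}

\section{Exceptional moduli spaces}
\label{sec:exc}

\begin{proposition}
\label{prop:numerical}
Let $g\ge1$. Then $\SM$ is exceptional if and only if some splitting satisfies $\mu(F)\ge\mu(G)$ and $\chi(F,G)\ge-1$.
\end{proposition}

\begin{proof}
For $g\ge2$, formula \eqref{eq:chi2} shows that such a splitting exists exactly in case (E1). For $g=1$ and $D=\emptyset$ there is always one, because $rd_F-r_Fd$ can be made equal to $0$ or $1$.

Let $g=1$ and $D\ne\emptyset$. By \eqref{eq:chi2}, such a splitting has $\chi(F,G)=-1$. For each Hecke transformation $v$, let $\delta_v$ be the value of $r_Gd_F-r_Fd_G$ after applying $v$. The number $r_Fr_G(\mu(F)-\mu(G))\ge0$ is an average of the $\delta_v$ with positive coefficients, namely the products of the gaps. As $\chi$ is unchanged by $v$, formula \eqref{eq:chi1} gives $\delta_v\le1$.

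If some $\delta_v=1$, then after applying $v$ we have $rd_F-r_Fd=1$, and $F$ carries the $r_F$ smallest weights at every point. The condition $\mu(F)\ge\mu(G)$ is then the inequality in (E3). Otherwise all $\delta_v$ vanish. Then the invariants of $F$ and $G$ are proportional and $\sum_x\sum_{i>j}m^F_im^G_j=1$. This forces $n=1$, $m^F=m^G=(1,1)$ and $d_F=d_G$, which is (E4). Conversely, the splittings just described exist in cases (E3) and (E4).
\end{proof}

\begin{proposition}
\label{prop:flags}
The variety $\SM_\xi$ is $\PP^3$ in case (E1), $\PP^{\gcd(r,d)-1}$ in case (E2), the product over $x\in D$ of the flag varieties of type $m(x)$ in case (E3), and $\PP^3\times\PP^1$ in case (E4).
\end{proposition}

\begin{proof}
The first two cases are in \cite{NR69} and \cite{Ati57,Tu93}.

(E3). We work after the Hecke transformation of Definition \ref{def:exceptional}. There is a unique stable vector bundle with determinant $\xi$. Let $Y$ be the variety of its quasiparabolic structures. On an elliptic curve simple bundles are stable, so the unstable vector bundles form the theta divisor $\{H^0(\End_0E)\ne0\}$. The only Harder--Narasimhan stratum of codimension one has a single subbundle, of rank $k$ and degree $(kd+1)/r$. By specialization, every unstable bundle has a subsheaf with these invariants.

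If the inequality in (E3) is strict, the saturation of this subsheaf destabilizes every parabolic structure. The semistable parabolic bundles then form a nonempty open subset of $Y$. They are simple, so none is properly polystable and all are stable. As $\SM_\xi$ is projective, $\SM_\xi=Y$. If equality holds, apply this to the weights $c\alpha$ and let $c<1$ tend to $1$. All points of $Y$ are then $\alpha$-semistable, and we get a birational morphism $Y\to\SM_\xi$. It is an isomorphism because every nef and big line bundle on $Y$ is ample.

(E4). We may assume $d=0$. Let $E_1\subset E$ be the Hecke transform, of degree $-2$. For a subbundle $F$, the two numbers $\delta_v$ above are $4d_F$ and $4d_F+2(m_2^F-m_1^F)$. They never have opposite signs. Hence the parabolic bundle is semistable exactly when $E$ and $E_1$ are, and $(E,E_1)$ defines a morphism $q:\SM_\xi\to\PP^3\times\PP^1$. The corresponding map of stacks is affine: its fiber is the closed set of maps $E_1\to E$ with prescribed determinant and rank at most $2$ at $x$. So $q$ is affine and proper, hence finite.

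Over a general $E=L_1\oplus\dots\oplus L_4$, the fiber of $\SM_\xi\to\PP^3$ is $\operatorname{Gr}(2,4)/\!\!/(\CC^*)^4\cong\PP^1$, with coordinates $p_{12}p_{34}$ and $p_{13}p_{24}$. A point of the second factor is defined by $H^0(E_1\otimes G)\ne0$, for a stable $G$ of rank $2$ and degree $1$. This is the vanishing of the determinant of $H^0(E\otimes G)\to(E/E_1)\otimes G$, which is an invariant quadric in the Pl\"ucker coordinates, hence a linear form on $\PP^1$. Thus $q$ has degree one and is an isomorphism.
\end{proof}

Let $\exp:H^1(X,\SO_X)\to J$ be the exponential map, with kernel $H^1(X,\ZZ)$. An element $\gamma$ of this kernel acts on $\SM_\xi$ by $\gamma\cdot E=E\otimes\exp(\gamma/r)$.

\begin{theorem}
\label{thm:excMaps}
Let $\SM$ and $\SM'$ be exceptional, and fix $\xi$. The $2$-birational maps $\SM\dashrightarrow\SM'$ are exactly the isomorphisms
$$E\otimes\exp(v/r)\longmapsto\beta(E)\otimes\exp(\rho(v)/r'),\qquad E\in\SM_\xi,\ v\in H^1(X,\SO_X),$$
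where $\rho:J\to J'$ is an isomorphism of abelian varieties and $\beta:\SM_\xi\to\SM'_{\xi'}$ is an isomorphism, for some $\xi'$, such that $\beta(\gamma\cdot E)=\rho(\gamma)\cdot\beta(E)$ for all $\gamma\in H^1(X,\ZZ)$.
\end{theorem}

\begin{proof}
Since $\SM=(\SM_\xi\times H^1(X,\SO_X))/H^1(X,\ZZ)$, each such pair defines an isomorphism. Conversely, a $2$-birational map $\Phi$ covers an isomorphism of Picard varieties; let $\rho$ be its linear part. The map $\Phi$ identifies the relative anticanonical algebras. The anticanonical bundles are relatively ample, so $\Phi$ is an isomorphism. Now
$$\beta_v(E)=\Phi(E\otimes\exp(v/r))\otimes\exp(-\rho(v)/r')$$
is periodic in $v$ for the lattice $rr'H^1(X,\ZZ)$. It defines a holomorphic map from a compact torus to the affine variety of isomorphisms $\SM_\xi\to\SM'_{\xi'}$, so it is constant.
\end{proof}

\begin{remark}
\label{rmk:sharp}
None of the four families can be omitted.

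In (E1), $J[2]$ acts on $\PP^3=|2\Theta|$ by the irreducible projective representation whose commutator is the Weil pairing. There are $28$ nondegenerate alternating pairings on $(\ZZ/2)^4$, whereas the number of curves with a given abelian surface as unpolarized Jacobian is unbounded \cite{Hay68}. So two nonisomorphic curves have the same Jacobian and the same pairing, and hence isomorphic moduli spaces.

In (E2) with $\gcd(r,d)=1$, we have $\SM\cong X$ for every $r$. In (E3), the projective representations of $J[r]$ on the fibers of the stable bundle vary continuously, so they are all equivalent, and $\SM$ does not depend on the position of the points. In (E4), acting separately on $\PP^3$ and $\PP^1$ gives $16\cdot4$ automorphisms over $\Pic^d(X)$, of which at most $32$ are of the form $T\circ\SA^\xi_\rho$.
\end{remark}

We call $\SM$ \emph{ordinary} if $g\ge1$ and it is not exceptional, or if $g=0$ and it satisfies the hypotheses of Theorem \ref{thm:zero}. The non-stable bundles then have codimension at least two in $\SB$. The same holds for $\SM\setminus\SM^s$, since a divisor in $\SM$ pulls back to a divisor.

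For $g=0$ and full flags, $\dim\SM\ge2$ means that $\kappa=(n-2)(r-1)\ge3$. If $\alpha_i=i/r$, the last sum in \eqref{eq:chi2} equals $nr_Fr_G/2$, so $\mu(F)\ge\mu(G)$ implies $-\chi(F,G)\ge\kappa/2>1$. The strict inequality persists for nearby weights, which proves the assertion about them in Theorem \ref{thm:zero}.

\begin{lemma}
\label{lemma:small}
If $\SM$ is ordinary and $\kappa\le2$, then one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa=2$, $g=2$, $r=2$, $D=\emptyset$ and $d$ is odd.
\item[(b)] $\kappa=2$, $g=1$, and the multiplicities are, up to order, $(r-2,2)$ with $r\ge5$, or $(r-2,1,1)$ with $r\ge4$, or $(r-1,1)$ at two points with $r\ge3$.
\item[(c)] $\kappa=1$, $g=1$, $D=\{x\}$ and, after a basic transformation, $m=(1,r-1)$ and $2\le d\le r/2$.
\end{enumerate}
In case (b), $F\cdot G=2$ only if $F$ or $G$ has rank one and carries the weight of maximal multiplicity at each point.
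\end{lemma}

\begin{proof}
Apart from the bounds on $r$ and $d$, the list follows from the definition of $\kappa$. By Proposition \ref{prop:numerical}, no splitting has $\chi(F,G)=\chi(G,F)=-1$.

Let $g=1$ and $\kappa=2$. If $F$ has rank one and carries a weight $\alpha_{i_x}$ of maximal multiplicity at each $x$, then $F\cdot G=2$ and $\chi(F,G)=d-rd_F-\sum_x\sum_{j<i_x}m_j(x)$. This can be made $-1$ for the types $(1,1),(1,1)$ and $(1,1,1)$, and for $(2,2)$ with $d$ odd. The type $(2,2)$ with $d$ even is (E4). This gives the bounds in (b).

If $\kappa=1$, dualization followed by a Hecke transformation replaces $d$ by $1-d$, so we can assume $1\le d\le(r+1)/2$. The case $d=1$ belongs to (E3). If $2d=r+1$, then $F$ of degree $1$ and multiplicities $(0,2)$ has $\chi(F,G)=\chi(G,F)=-1$.

For the last claim, a point of type $(r-1,1)$ contributes to $F\cdot G$ the rank of the side not containing the simple weight. In the other two types there are two minority weights, counted with multiplicity. If they lie on the same side, $F\cdot G$ is twice the rank of the other side. If not, $F\cdot G$ is $r-2$ or $r-1$ respectively, hence at least $3$.
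\end{proof}

We refer to these as cases (a), (b) and (c), and we always normalize (c) as in the lemma.

\section{The Hitchin system}
\label{sec:hitchin}

In this section $\SM$ is ordinary. A Higgs field on $E$ is a section $\theta$ of $\End(E)\otimes K(D)$ which at each $x\in D$ has the form $\vartheta\,dt/t$ with $\vartheta E_{x,i-1}\subset E_{x,i}$. The space $V_E$ of Higgs fields is dual to $H^1(\PEnd E)$. Let $e_1(x)\ge e_2(x)\ge\cdots$ be the partition of $r$ conjugate to the multiplicities at $x$, and let $\gamma_i(x)$ be the least $j$ with $e_1+\dots+e_j\ge i$. Following \cite{BK18}, put
$$N_i=K^i\Big(\sum_x(i-\gamma_i(x))x\Big),\qquad W_i=H^0(N_i),\qquad B=\bigoplus_{i=1}^rW_i,\qquad B_0=\bigoplus_{i=2}^rW_i.$$
Note that $\deg N_r=\kappa+2g-2$. To $b=(s_i)\in B$ we attach $P_b=y^r+s_1y^{r-1}+\dots+s_r$.

\begin{lemma}
\label{lemma:base}
\begin{enumerate}
\item The characteristic polynomial defines a map $h:V_E\to B$, and $\dim B=\dim\SM$.
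\item For general $E$, the map $h$ is finite and surjective.
\item The $b$ for which $P_b$ is reducible have codimension at least $\kappa-1$, in $B$ and in $B_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a basis adapted to the chain, the entries of $\vartheta$ which do not raise the index of the block are divisible by $t$. So a principal minor with $j$ indices in one block is divisible by $t^j$, and among $i$ indices at least $\gamma_i$ lie in one block. The dimension follows from Riemann--Roch, since $H^1(N_i)=0$ for $i\ge2$ and $\sum_i(i-\gamma_i)=(r^2-\sum_i m_i^2)/2$.

(2) This is Laumon's argument \cite{Lau88}. By generic smoothness, every filtration by subbundles of a very general $E$ extends to all first order deformations of $E$. Thus $H^1(\mathfrak p)\to H^1(\PEnd E)$ is onto, where $\mathfrak p$ is the subsheaf preserving the filtration. A nilpotent $\theta$ is orthogonal to $\mathfrak p$ for its kernel filtration, so $\theta=0$. Hence the homogeneous map $h$ has $h^{-1}(0)=0$, which is an open condition on $E$ and implies the claim.

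(3) By (2), a reducible $P_b$ comes from a Higgs field with an invariant subbundle. So it is a product of elements of the Hitchin bases of $F$ and $G$ for some splitting. As in (1), these have dimensions $1-\chi(F,F)$ and $1-\chi(G,G)$, which gives codimension at least $F\cdot G-1\ge\kappa-1$. The only exception is when $g=1$ and $F$ or $G$ has trivial flags. Then $P_b$ has a root in $H^0(K)$, a condition of codimension at least $\dim W_r-1=\kappa-1$. Finally, translating $y$ by $H^0(K)$ identifies $B$ with $B_0\times H^0(K)$ and preserves reducibility.
\end{proof}

Suppose that $\kappa\ge2$. We call $b$ \emph{nondegenerate} if at each $x\in D$, in the frame $dt/t$, the polynomial $P_b$ is a product of Eisenstein polynomials over $\CC[[t]]$ of degrees $e_j$, and factors of equal degree have different constant terms modulo $t^2$. Equivalently, the edge polynomials of the Newton polygon through the points $(e_1+\dots+e_j,j)$ have distinct nonzero roots. Their coefficients are the values $s_i(x)\in N_i|_x$ for $i=e_1+\dots+e_j$. These $N_i$ are globally generated, except when $g=n=1$ and $i=e_1=e_2=2$, where a single inner coefficient is forced to vanish. So a general $b$ is nondegenerate.

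For nondegenerate $b$, let $\pi:C_b\to X$ be the curve $P_b=0$, normalized over $D$. Over $x$ it has points $p_j$ of ramification index $e_j$, at each of which $y$ is a local coordinate. Put $R_{x,i}=p_1+\dots+p_{m_i(x)}$. Let $B^\circ$ be the set of nondegenerate $b$ with $C_b$ smooth and connected. By Bertini's theorem and Lemma \ref{lemma:base}, it is a dense open set which meets $B_0$. The tautological form $\lambda_b$ is holomorphic on $C_b$.

The next lemma is the spectral correspondence of \cite{BNR89,SWW22}. We include the local argument because we also need it for nodal curves.

\begin{lemma}
\label{lemma:spectral}
Let $b$ be nondegenerate with $C_b$ reduced. The Higgs bundles with characteristic polynomial $P_b$ correspond to the torsion free sheaves $L$ of rank one on $C_b$, by $E=\pi_*L$ and $E_{x,i}=\pi_*L(-R_{x,1}-\dots-R_{x,i})$.
\end{lemma}

\begin{proof}
Over $X^\circ$ this is the usual correspondence. At $x$, put $l=l_x$. The operator $\vartheta^l/t$ preserves each lattice. It takes distinct nonzero values on the $\min_im_i$ branches with $e_j=l$, and vanishes on the others. Its idempotents therefore split off from the chain one summand of rank $l$ for each such branch. On this summand $\vartheta$ is a uniformizer, so each step of the chain has length at most one, hence exactly one. The remaining summand has multiplicities $m_i-\min_im_i$. Delete its repeated lattices and conclude by induction.
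\end{proof}

Let $H\to B^\circ$ be the relative Picard variety of the curves $C_b$, in the degree for which $\deg\pi_*L=d$. The locus $H^s$ where the parabolic bundle is stable is the open set $h^{-1}(B^\circ)\subset T^*\SM^s$. In particular $C_b$ has genus $\dim\SM$.

In case (c) we define these objects differently. Trivialize $K$ by a form $dz$, so that $P_b$ has constant coefficients. Let $B^\circ$ be the set of polynomials with distinct roots $y_1,\dots,y_r$. Let $C_b$ be the disjoint union of $r$ copies of $X$, with $\lambda_b=(y_i\,dz)$, and let $H_b=\Pic^0(C_b)=J^r$. Given $(L_i)\in H_b$, choose $v\in\bigoplus L_i(x)|_x$ with all components nonzero; it is unique up to automorphisms. Put $y=\operatorname{diag}(y_i)$, and define $\bigoplus L_i\subset E_{x,1}\subset E\subset\bigoplus L_i(x)$ by the subspaces
$$\langle v,yv,\dots,y^{d-2}v\rangle\subset\langle v,yv,\dots,y^{d-1}v\rangle .$$
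Then $\theta=y\,dz$ is a Higgs field with eigenbundles $L_i$, and $(E,\theta)$ is simple. The map $H^s\to T^*\SM^s$ is injective between smooth varieties of dimension $2r$, so it is an open immersion.

In all cases $H$ is smooth and irreducible of dimension $2\dim\SM$, and it parametrizes pairwise nonisomorphic simple Higgs bundles. The next proof refines the count of bundles with an endomorphism used in \cite{Soi14}.

\begin{proposition}
\label{prop:codim}
The complement of $H^s$ in $H$ has codimension at least two.
\end{proposition}

\begin{proof}
Suppose that it has a component of codimension at most one. Let $Z\subset\SB$ be a dense locally closed substack of its image on which $h^0(\PEnd E)$ is constant. The stack of Higgs bundles over $Z$ has dimension $\dim Z+h^0(\PEnd E)+\dim\SB$, and this is at least $2\dim\SM-2=2\dim\SB$. So the stack of pairs $(E,u)$, with $E\in Z$ and $u\in H^0(\PEnd E)$, has dimension at least $\dim\SB$. As $Z$ has codimension at least two, a general $u$ is not scalar.

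Let $u$ have $s$ distinct eigenvalues. Filter each generalized eigenbundle by the kernels of the powers of the nilpotent part of $u$, and let $F_1,\dots,F_p$ be all the graded pieces. Thus $p\ge2$ and $p\ge s$. The deformations of a filtered bundle with such a nilpotent endomorphism are governed by $\operatorname{ad}u:\mathfrak p\to\mathfrak n$, where $\mathfrak p$ preserves the filtration and $\mathfrak n$ lowers it. This map is generically onto, so the deformations are unobstructed, of dimension $-\chi(\mathfrak p/\mathfrak n)$. Hence the pairs of the given type have dimension $s-\sum\chi(F_i,F_i)$. Comparing with $\dim\SB$, we get
\begin{equation}
\label{eq:inertia}
\sum_{i<j}F_i\cdot F_j\le s\le p .
\end{equation}
If both are equalities, then $E=\bigoplus F_i$ with $(F_1,\dots,F_p)$ general. By Lemma \ref{lemma:cut}, applied to each $F_i$ and its complement, the left side is at least $p\kappa/2$. This is a contradiction if $\kappa\ge3$.

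Let $\kappa=2$. Then equality holds throughout. In case (b) the pieces cannot all carry only weights of maximal multiplicity, so Lemma \ref{lemma:small} gives $p=2$. Thus in both cases (a) and (b), $E=F\oplus G$ with $(F,G)$ general, $F\cdot G=2$ and one summand of rank one. By Proposition \ref{prop:numerical} we may assume $\chi(F,G)\ge0$. The bundle $E$ carries a Higgs field with irreducible spectral curve, so its component $\theta':G\to F\otimes K(D)$ is nonzero. By Serre duality $H^1(\PHom(F,G))\ne0$, so there is a nonzero parabolic map $u':F\to G$. As $(F,G)$ is general, $u'$ extends along every first order deformation of $G$. Dually, $u'\circ\theta'=0$. This is impossible when $F$ or $G$ has rank one.

Let $\kappa=1$. An endomorphism of $E$ of rank one factors through a line bundle $L$, of degree $0$ or $1$ because $\bigoplus L_i\subset E\subset\bigoplus L_i(x)$. In degree $0$ it gives a nonzero linear form which kills $\langle v,\dots,y^{d-1}v\rangle$ and involves only the $i$ with $L_i\cong L$. There must be at least $d+1$ such $i$. In degree $1$ it gives a nonzero vector of that space involving only the $i$ with $L_i(x)\cong L$, and there must be at least $r-d+1$ of them. Either way three of the $L_i$ coincide, which happens only in codimension two.

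So a general $E\in Z$ has no endomorphism of rank one. Since the ranks of the graded pieces of a kernel filtration decrease, every $F_i$ has rank at least two. If $F_1$ carries the simple weight, the left side of \eqref{eq:inertia} is $r-r_{F_1}\ge2(p-1)$. Hence $E=F_1\oplus F_2$ with $(F_1,F_2)$ general and $F_2$ simple of rank two with trivial flag. The two parabolic Hom sheaves between $F_1$ and $F_2$ are ordinary Hom sheaves between general, hence semistable, bundles. As before one of them has $\chi\ge0$, and so it has $H^1=0$. Every Higgs field on $E$ is then block triangular, with a scalar block on $F_2$. This contradicts $b\in B^\circ$.
\end{proof}

\begin{corollary}
\label{cor:functions}
We have $\SO(T^*\SM^s)=\SO(B)$ as graded rings. The group $J$ acts faithfully on $\SM$, and its Lie algebra is the space of all vector fields on $\SM^s$. The group $\Prym_b=\ker(\Nm:\Pic^0(C_b)\to J)$ is connected.
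\end{corollary}

\begin{proof}
A function on $T^*\SM^s$ extends from $H^s$ to $H$, so it comes from $B^\circ$. It is regular on $B$ by Lemma \ref{lemma:base}(2). In degree one this gives $H^0(T\SM^s)=W_1^*=H^1(\SO_X)$.

The other claims follow once $\pi^*:J\to\Pic^0(C_b)$ is injective. This is clear in case (c). Otherwise, let $\SC\subset B_0\times T^*X^\circ$ be the universal spectral curve. It is an affine bundle over $T^*X^\circ$, because $N_r$ is globally generated. A nontrivial kernel of $\pi^*$ would make $\SC\to X$ factor rationally through a nontrivial connected \'etale cover. But the fibers of $\SC\to X^\circ$ are irreducible.
\end{proof}

\section{Torelli type theorems}
\label{sec:torelli}

From now on $\Phi:\SM\dashrightarrow\SM'$ is a $2$-birational map and $\SM$ is ordinary. If $g=0$, we assume that $\SM'$ is ordinary too.

\begin{lemma}
\label{lemma:lift}
The space $\SM'$ is ordinary, $r=r'$ and $\kappa=\kappa'$. The map $\Phi$ is equivariant with respect to an isomorphism $J\to J'$. Its cotangent lift covers a graded isomorphism $f:B\to B'$, and it extends to an isomorphism $\Psi$ between $H$ and $H'$ over $B^\circ\cap f^{-1}(B'^\circ)$.
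\end{lemma}

\begin{proof}
The map $\Phi$ identifies the rings of functions on the cotangent bundles of the smooth loci. For $\SM$ this ring has transcendence degree $\dim\SM$. If $\SM'$ were exceptional, it would be a finite \'etale quotient of $Y\times J'$, with $Y$ a product of flag varieties of dimension $\dim\SM-g>0$. The moment map of $T^*Y$ is generically finite, so the transcendence degree would be $2\dim Y+g>\dim\SM$. Hence $\SM'$ is ordinary.

Corollary \ref{cor:functions} now gives $f$. The highest weight of $B$ is $r$, with multiplicity $\kappa+g-1$, so $r=r'$ and $\kappa=\kappa'$. The map $\Phi$ identifies the global vector fields and therefore their flows. Since $J$ and $J'$ act faithfully, this gives the equivariance. Finally, the fibers of $H$ and $H'$ are projective and contain no rational curves, so the birational lift and its inverse are morphisms over the common open set.
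\end{proof}

Let $\varepsilon_b:\Pic^0(C_b)\to\Pic^0(C'_{f(b)})$ be the linear part of $\Psi$. By Lemma \ref{lemma:det} it identifies the Prym varieties. By Serre duality, the Liouville form of $T^*\SM^s$ restricts on $H_b$ to the invariant form defined by $\lambda_b$. Therefore
\begin{equation}
\label{eq:liouville}
\varepsilon_b^*\lambda'_{f(b)}=\lambda_b .
\end{equation}

\begin{definition}
We say that $\Phi$ is a \emph{translation} if $(X,D)=(X',D')$, the partitions $e(x)$ and $e'(x)$ agree, and for general $b\in B_0$ we have $f(b)=b$ and $\varepsilon_b|_{\Prym_b}=\id$.
\end{definition}

\begin{theorem}
\label{thm:torelliLarge}
If $\kappa\ge3$, then $\Phi$ becomes a translation after composing it with a basic transformation.
\end{theorem}

\begin{proof}
The subspace $B_0$ is cut out by the functions of degree one, so $f(B_0)=B_0'$. Write $b=(u,s)\in B_0$ with $s\in W_r$. By homogeneity, $f(u,s)=(f_1(u),As+f_2(u))$ with $A$ linear and invertible. Since $\deg N_r\ge2g+1$, we have an embedding $X\subset\PP(W_r^*)$.

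\emph{Step 1: critical values.} We claim that there are an identification $X=X'$ and an isomorphism $a:N_r\to N_r'$ inducing $A$, with the following property. For general $b$ and $x$, the critical points $y$ of $P_b(x,\cdot)$ correspond to the critical points $y'$ of $P_{f(b)}(x,\cdot)$ so that
\begin{equation}
\label{eq:critical}
P_{f(b)}(x,y')=a(x)P_b(x,y).
\end{equation}
Here we view $a$ as a rational function. If $(g,r,n)=(0,2,5)$ the claim is clear, because $X=\PP(W_2^*)$. Exclude this case.

Fix a general $u$. For general $x$, the polynomial $P_{(u,0)}(x,\cdot)$ has $r-1$ distinct critical values; for $r\ge3$ this already holds for $y^r+s_{r-1}y$, and $W_{r-1}\neq0$. Each critical point $(x,y)$ defines, up to a scalar, an affine function $s\mapsto P_{(u,s)}(x,y)$ on $W_r$. These functions trace out a curve $\Gamma_u$ in the projective space of affine functions. Taking linear parts maps $\Gamma_u$ onto $X$ with degree $r-1$. No component of $\Gamma_u$ is a line. This is clear if $g\ge1$ or $r=2$. Otherwise $\partial_yP_b$ is Eisenstein at $D$, so $\Gamma_u$ is irreducible of degree at least two over $X$.

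Outside a set of $s$ of codimension two, the curve $P_{(u,s)}=0$ is singular over $X^\circ$ exactly when the hyperplane defined by $s$ is tangent to $\Gamma_u$. The degenerate $s$ lie in hyperplanes $s(x)=\text{constant}$, with $x\in D$. Let $\Delta$ be the union of the divisors in $B_0\setminus B^\circ$ whose general slices are nonempty and contain no hyperplane. Then the slice of $\Delta$ at $u$ is the dual hypersurface of $\Gamma_u$.

A general tangent hyperplane is simply tangent at a single point. So at a general point of $\Delta$ the curve $C_b$ has exactly one node, and it is irreducible by Lemma \ref{lemma:base}(3). By the Picard--Lefschetz formula, the monodromy of $H_1(\Prym_b,\QQ)$ around $\Delta$ is a nontrivial transvection. The maps $\varepsilon_b$ identify the local systems on the two sides, so $f(\Delta)$ is disjoint from $B'^\circ$. As $f$ is affine on slices, $f(\Delta)\subset\Delta'$, and equality holds by symmetry.

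By biduality, pulling back affine functions by $s\mapsto As+f_2(u)$ sends $\Gamma'_{f_1(u)}$ to $\Gamma_u$. On linear parts this says that the transpose of $A$ sends $X'$ to $X$. This gives the identification, the isomorphism $a$ and \eqref{eq:critical}.

\emph{Step 2: spectral curves.} Let $r\ge3$. As $B_0$ has no coordinates of weight one, $s_{r-1}$ appears only in the component of $f$ of weight $r-1$, through an invertible linear map $A'$. Differentiate \eqref{eq:critical} in a direction $0\ne\delta\in W_{r-1}$. Since $y$ and $y'$ are critical points, we get
$$(A'\delta)(x)\,y'=a(x)\delta(x)\,y .$$
Thus $y'=c(x)y$ for a rational function $c$ independent of $b$ and $y$. It follows that $P_{f(b)}(x,cy)-c^rP_b(x,y)$ does not depend on $y$. Evaluating at two critical points with different values, we find that $a=c^r$ and that this difference is zero. Hence $C_b\cong C'_{f(b)}$ over $X$. Now $D$ is the set of points over which all these curves ramify, and the $e_j(x)$ are the ramification indices. So $D=D'$ and $e=e'$. Then $N_r=N_r'$, and $a$ and $c$ are constant.

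If $r=2$, the other divisors in $B_0\setminus B^\circ$ are the hyperplanes $s(x)=0$, with $x\in D$. Along them the spectral curve is irreducible and acquires a node over $x$, so they too have transvections as monodromy. Thus $f$ matches them with those of $\SM'$. Again $D=D'$, and $a=c^2$ is constant.

\emph{Step 3: the linear part.} Identify $C'_{f(b)}$ with $C_b$, so that $\lambda'_{f(b)}=c\lambda_b$. By \eqref{eq:liouville}, $\varepsilon_b^*\lambda_b=c^{-1}\lambda_b$ on $\Prym_b$. The Gauss--Manin derivative of $\lambda_b$ in the direction $\delta=(\delta_i)\in B_0$ is represented by
$$-\frac{\sum_i\delta_iy^{r-i}}{\partial_yP_b}\,dx .$$
This form is holomorphic over $X^\circ$ by adjunction, and over $D$ because $t^{1/e_j}$ is a coordinate on all nearby curves. It has trace zero, and it is nonzero if $\delta\ne0$. Since $\dim B_0=\dim\Prym_b$, these derivatives fill $H^0(\Prym_b,\Omega^1)$. As $\varepsilon_b^*$ is flat, it acts on that space by $c^{-1}$.

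On the other hand $\varepsilon_b$ commutes with the transvections above, so it preserves the rational line spanned by a vanishing cycle. Being an integral automorphism, it acts there by $\pm1$. Hence $c=\pm1$. Dualization sends $\theta$ to $-\theta^t$ and inverts the spectral line bundle up to a fixed twist, so it changes the signs of both $c$ and $\varepsilon_b$. We can therefore arrange that $c=1$.
\end{proof}

\begin{theorem}
\label{thm:torelliSmall}
In cases (b) and (c), $\Phi$ becomes a translation after composing it with a basic transformation. More precisely, we can arrange that $f=\id$ and $\varepsilon_b=\id$ for all $b\in B^\circ$. In case (c) a pullback suffices.
\end{theorem}

\begin{proof}
For general $b$, line bundles on $\SM^s$ pull back to $H_b$ by Proposition \ref{prop:codim}. Let $\Theta$ and $\Theta_X$ be the principal polarizations of $H_b$ and $J$. The bundles $\gr_{x,i}$ are numerically trivial on $H_b$, so Grothendieck--Riemann--Roch, applied to the direct image of a Poincar\'e bundle, gives
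\begin{equation}
\label{eq:canonical}
c_1(T\SM^s)|_{H_b}=2r\,\Theta-2\Nm^*\Theta_X .
\end{equation}
An isomorphism of elliptic curves preserves $\Theta_X$. By Lemma \ref{lemma:det}, $\varepsilon_b$ therefore preserves $\Theta$.

In case (b), the classical Torelli theorem gives $\varepsilon_b=\pm(\eta_b)_*$ for an isomorphism $\eta_b:C_b\to C'_{f(b)}$. After dualizing if necessary, the sign is positive for a Zariski dense set of $b$. Compatibility with the norm maps shows that $\eta_b$ covers an isomorphism $\sigma_b:X\to X'$, and $\eta_b^*\lambda'_{f(b)}=\lambda_b$ by \eqref{eq:liouville}. The poles of $\lambda_b/\pi^*dz$ project onto $D$, so $\sigma_b(D)=D'$. There are finitely many such isomorphisms, so we may assume that $\sigma_b=\id$ for a dense set of $b$. The pair $(\pi,\lambda_b)$ determines $b$ and embeds $C_b$ birationally in $T^*X$. So $e=e'$, $f(b)=b$ and $\varepsilon_b=\id$ for these $b$, and hence for all.

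In case (c), $\varepsilon_b:J^r\to J'^r$ is polarized, so it matches the factors. By compatibility with the norm it is the same isomorphism on each factor. This isomorphism is induced by one of marked curves $(X,x)\to(X',x')$, so we may assume that it is the identity. Then \eqref{eq:liouville} says that matched factors have the same root $y_i$.
\end{proof}

\section{2-birational maps between moduli spaces of parabolic bundles}
\label{sec:maps}

Fix a general $\xi$. In the next three lemmas, $\Phi$ is a translation and either $\kappa\ge3$ or we are in case (b). On the locus of determinant $\xi$ we then have $\Psi(L)=L\otimes\tau(b)$, where $\tau$ is a rational section over $B_0$ of the relative Picard scheme.

If $\kappa\ge3$, the polynomial $P_b$ is irreducible at the general point of every divisor of $B_0$. In case (b) there is one exception. Trivialize $K$, and let $1,w$ be a basis of $W_r$. Then
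$$P_b=P_0(y)+w\,P_1(y),$$
where $P_1$ is an arbitrary polynomial of degree at most $r-4$, $r-3$ or $r-2$ for the three types. This bound is positive by Lemma \ref{lemma:small}. If $P_0$ and $P_1$ are coprime, the spectral curve is a double cover of the $y$-line, and it is irreducible because $\PP^1$ does not dominate $X$. So the reducible locus is the irreducible hypersurface $\SR\subset B_0$ where $P_0$ and $P_1$ have a common root $y_0$.

Nondegeneracy depends only on $P_1$, so a general $b\in\SR$ is nondegenerate. Its curve $C_b$ consists of the section $\Sigma=\{y=y_0\}$ and a smooth irreducible curve of degree $r-1\ge2$ over $X$, meeting transversally at two points. The function $P_1(y)$ on $\SC$ vanishes exactly on the divisor swept out by the sections $\Sigma$, and it does so to order one.

\begin{lemma}
\label{lemma:section}
After composing $\Phi$ with a tensorization, $\tau=\SO(Q)$ for a divisor $Q$ on the generic spectral curve which is defined over $\CC(B_0)$ and supported over $D$.
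\end{lemma}

\begin{proof}
The obstruction to representing $\tau$ by a line bundle is a class in $\Br(\CC(B_0))$ which vanishes in $\Br(\CC(\SC))$. Over each prime divisor $Z\subset B_0$ there is a prime divisor $Z'\subset\SC$ of multiplicity one with geometrically irreducible generic fiber. So $H^1(\CC(Z),\QQ/\ZZ)\to H^1(\CC(Z'),\QQ/\ZZ)$ is injective, and the residue of the obstruction along $Z$ vanishes. By purity the obstruction lies in $\Br(B_0)=0$.

The resulting line bundle, restricted over $X^\circ$, extends to the smooth variety $\SC$. Since $\SC$ is an affine bundle over $T^*X^\circ$, we have $\Pic(\SC)=\Pic(X^\circ)$, and the lemma follows.
\end{proof}

Let $E\in\SM_\xi$ be general and $E'=\Phi(E)$. The cotangent lift gives a linear isomorphism $\phi:V\to V'$ between their spaces of traceless Higgs fields, which preserves the characteristic polynomial.

\begin{lemma}
\label{lemma:constant}
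After composing $\Phi$ with a basic transformation and choosing $Q$ suitably, there is an isomorphism $\psi:E|_{X^\circ}\to E'|_{X^\circ}$ such that $\phi(\theta)=\psi\theta\psi^{-1}$ for all $\theta\in V$. For general $\theta$ it identifies the spectral line bundles $L_\theta(Q)$ and $L_{\phi(\theta)}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:section}, $L_\theta(Q)\cong L_{\phi(\theta)}$ over the field $\CC(V)$. This gives a rational section $\psi$ of $\Hom(E,E')$ on $V\times X^\circ$ which intertwines $\theta$ and $\phi(\theta)$. It is an isomorphism outside finitely many prime divisors $Z\times X^\circ$. By Lemma \ref{lemma:base}(2), each $Z$ dominates a divisor of $B_0$.

At the generic point of $Z\times X^\circ$ the spectral cover is \'etale, and $E$ and $E'$ are invertible sheaves on it. So $\psi$ has an order of vanishing along each component of the cover over $Z\times X^\circ$. If there is only one component, we make this order zero by multiplying $\psi$ by a power of the equation of $Z$. This deals with every $Z$ if $\kappa\ge3$.

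In case (b) we must also treat the prime divisors $Z\subset V$ over $\SR$. Over a general point of $\SR$, the noninvertible sheaves on $C_b$ depend on fewer than $\dim\SM$ parameters. They therefore have codimension at least two among traceless Higgs bundles. An invertible sheaf extends to the nearby curves, so $h$ is submersive there. As $E$ and $E'$ are general, $h^*\SR$ is reduced on $V$, and at a general point of $Z$ both $L_\theta$ and $L_{\phi(\theta)}$ are invertible. Let $j_Z$ and $j'_Z$ be their degrees on $\Sigma$. Rescale $\psi$ to have order zero along the other component, and let $k_Z$ be its order along $\Sigma$. The family of curves has smooth total space and $\Sigma^2=-2$, so
\begin{equation}
\label{eq:degrees}
j'_Z=j_Z+\deg(Q|_\Sigma)-2k_Z .
\end{equation}

The restriction $L_\theta|_\Sigma$ is a quotient of $E$. Twisting it down by the two nodes gives a subbundle of $E$ with the same weights, namely those of maximal multiplicity. So the stability of $E$ confines $j_Z$ to an open interval of length two which is independent of $Z$. The same holds for $j_Z'$. By \eqref{eq:degrees}, $j'_Z-j_Z$ has constant parity. Hence either $j'_Z-j_Z$ or $j'_Z+j_Z$ is independent of $Z$.

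Let $\iota$ be the involution of the double cover $w:X\to\PP^1$. The transformation $(E',\theta)\mapsto(\iota^*E'^\vee,-\iota^*\theta^t)$ fixes $b$. On line bundles it acts, up to a fixed twist, by inversion composed with the hyperelliptic involution $(x,y)\mapsto(\iota x,y)$. So it is a translation, and it replaces $j'_Z$ by a constant minus $j_Z'$. Composing with it if necessary and applying Lemma \ref{lemma:section} again, we may assume that $j'_Z-j_Z$ is constant. Then $k_Z=k$ is constant. Replace $\psi$ by $\psi\circ P_1(\theta)^{-k}$. This makes every order zero, and changes $Q$ by a principal divisor supported over $D$.

In all cases, $\psi$ and $\psi^{-1}$ are now regular in codimension one, hence on all of $V\times X^\circ$. In particular $\det\psi(\theta)$ is independent of $\theta$. The divisor $Q$ is invariant under the scaling action of the connected group $\CC^*$. So for general $\theta$ and $c\in\CC^*$, the maps $\psi(c\theta)$ and $\psi(\theta)$ are isomorphisms between the same line bundles, and they differ by a scalar. This scalar is an $r$-th root of unity, so it is $1$ by continuity. Letting $c\to0$ gives $\psi(\theta)=\psi(0)$.
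\end{proof}

\begin{lemma}
\label{lemma:chains}
At each $x\in D$, the map $\psi$ identifies the chains of $E$ and $E'$ up to a shift of indices. That is, $E'$ is a Hecke transform of $E$.
\end{lemma}

\begin{proof}
For full flags there is a single point over $x$, and the claim follows from Lemma \ref{lemma:spectral}. So assume $g\ge1$. Use $\psi$ to identify $E|_{X^\circ}=E'|_{X^\circ}$ and $V=V'$.

Suppose first that $(g,n,l_x)\ne(1,1,2)$. If we forget the lattices $t^\ZZ E_{x,i}$, the resulting general parabolic bundle is still simple, by Section \ref{sec:moduli}. By Serre duality,
$$V\longrightarrow\Hom(\gr_{x,i},\gr_{x,i+1})$$
is therefore onto for every $i$. Let $\mathfrak r$ and $\mathfrak r'$ be the algebras of operators which send each lattice of the respective chain into the next one. Both contain $V$. Two lattice chains admit a common adapted basis, and in such a basis $\mathfrak r$ and $\mathfrak r'$ are spanned by elementary matrices times powers of $t$. By the surjectivity, those elementary matrices of $\mathfrak r$ which raise the index by exactly one belong to $\mathfrak r'$. The others are products of these, so $\mathfrak r\subset\mathfrak r'$. By symmetry $\mathfrak r=\mathfrak r'$. The chain is the set of lattices stable under the ring $\{u\mid u\mathfrak r\subset\mathfrak r\}$, so the two chains coincide.

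Now let $(g,n,l_x)=(1,1,2)$. After Hecke transformations, both types are $(k,r-k)$ with $2\le k\le r-k$. Let $R$ be the sum of the $k$ ramification points over $x$, and put $\Lambda_j=\pi_*L_\theta(jR)$. The edge polynomials are irreducible over $\CC(B_0)$, as their constant terms are free variables. So $Q=aR$ modulo $\pi^*x$, for an integer $a$. Up to powers of $t$, the two chains are $\{\Lambda_0,\Lambda_{-1}\}$ and $\{\Lambda_a,\Lambda_{a-1}\}$, and these lattices do not depend on $\theta$. The chains agree if $a=0$ or $r=2k$.

Otherwise, exchanging $E$ and $E'$ if necessary, assume $a>0$ and $r>2k$. Then $\Lambda_1=\Lambda_a\cap t^{-1}\Lambda_{-1}$ is independent of $\theta$, and $\vartheta\Lambda_0=t\Lambda_1$. So all residues of Higgs fields take values in the $k$-dimensional space $t\Lambda_1/t\Lambda_0$. This space lies in a hyperplane $S_1$ of the parabolic subspace $S\subset E|_x$. By Serre duality, the annihilator of the residues in $\Hom(S,E|_x/S)$ is the image of $H^0(\End E)$. Hence
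$$U=\{u\in H^0(\End E)\mid u(S_1)\subset S\}$$
maps onto $\Hom(S/S_1,E|_x/S)$. The scalars lie in the kernel, so $\dim U\ge k+1$.

The general vector bundle $E$ is a sum of distinct stable bundles of equal slope. So $H^0(\End E)$ acts faithfully on $E|_x^*$ by diagonal matrices in some basis. As $S$ is general and $k\ge2$, there are $v,v'\in S^\perp$ such that all $v_i\ne0$ and the ratios $v'_i/v_i$ are distinct. We have $US^\perp\subset S_1^\perp$ and $\dim S_1^\perp=k+1$, so $Uv=S_1^\perp$. In particular $v'=uv$ for some $u\in U$, and $u$ has distinct eigenvalues. Then $uS_1^\perp=Uv'\subset S_1^\perp$, while $v$ is a cyclic vector for $u$. This gives $k+1=r$, a contradiction.
\end{proof}

\begin{lemma}
\label{lemma:caseC}
In case (c), $\Phi$ is a basic transformation.
\end{lemma}

\begin{proof}
By Theorem \ref{thm:torelliSmall} we may assume that $\Psi$ sends $(L_i)$ to $(L_i\otimes\tau(b,y_i))$. Here $\tau$ is a morphism to $J$ from the rational variety $\{(b,y)\mid b\in B^\circ,\ P_b(y)=0\}$, so it is constant. By the construction of $H$, the map $\Phi$ is a tensorization provided that $d=d'$. We prove this equality.

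In every genus, the Picard group of the stack of vector bundles with determinant $\xi$ is freely generated by $\delta=\det R\Gamma(E)^{-1}$ \cite{BH10}. The quasiparabolic stack is a projective bundle over it, with tautological quotient $q=\gr_{x,1}$. The scalar automorphisms, which are the $r$-th roots of unity, act on $\delta$ and $q$ with weights $-d$ and $1$. So $\Pic(\SM_\xi^s)$ has the basis $\eta=\delta+dq$, $\zeta=rq$. On the Prym varieties, $\eta$ and $\zeta$ have numerical classes $\Theta$ and $0$. As $\Psi$ preserves $\Theta$, we get $\Phi^*\zeta'=\pm\zeta$ and $\Phi^*\eta'\in\eta+\ZZ\zeta$.

By \eqref{eq:canonical}, the anticanonical class of the stack of vector bundles is $2r\delta$. The relative anticanonical class of the projective bundle is $rq$. Hence
$$-K_{\SM_\xi^s}=2r\delta+rq=2r\eta-(2d-1)\zeta ,$$
and so $2d-1\equiv\pm(2d'-1)\pmod{2r}$. Both $2d-1$ and $2d'-1$ lie strictly between $0$ and $r$. Therefore $d=d'$.
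\end{proof}

Together with Lemma \ref{lemma:lift}, the next result proves Theorems \ref{thm:main} and \ref{thm:zero}.

\begin{theorem}
\label{thm:maps}
Let $\SM$ and $\SM'$ be ordinary. The $2$-birational maps $\Phi:\SM\dashrightarrow\SM'$ are exactly the maps $T\circ\SA_\rho^\xi$, where $T$ is a basic transformation taking the marked curve, rank, multiplicities and degree of $\SM$ to those of $\SM'$.

If $\Phi$ is defined at the class of a semistable bundle $E$, then $T(\SA_\rho^\xi(E))$ is $\alpha'$-semistable and represents its image. The map $\Phi$ is an isomorphism if and only if $T$ identifies the semistable loci.
\end{theorem}

\begin{proof}
Each such map is $2$-birational, because the non-stable loci have codimension at least two.

Conversely, we first show that $\Phi$ agrees with a basic transformation on a general fiber $\SM_\xi$. Case (c) is Lemma \ref{lemma:caseC}. If $\kappa\ge3$ or in case (b), Section \ref{sec:torelli} and Lemmas \ref{lemma:section}--\ref{lemma:chains} show that $\Phi(E)$ is a basic transform of $E$ for general $E\in\SM_\xi$. Only finitely many basic transformations take $\xi$ to a given $\xi'$. So one of them works on a dense subset of $\SM_\xi$.

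In case (a), $\SM_\xi$ is a smooth intersection of two quadrics in $\PP^5$, and $X$ is the double cover of the pencil branched at its six singular members \cite{New68,NR69}. A $2$-birational map between two such Fano varieties is a linear isomorphism, so we may assume that $X=X'$ and $\xi=\xi'$. Diagonalizing the pencil shows that $|\Aut(\SM_\xi)|\le2^5\cdot|\Aut(X)|/2$. There are $16|\Aut(X)|$ maps $E\mapsto\sigma^*E\otimes L$ preserving $\xi$. They are distinct, because $H^3(\SM_\xi,\QQ)\cong H^1(X,\QQ)$ equivariantly and $J[2]$ acts faithfully. So they are all the automorphisms.

We have found $T$ such that $T^{-1}\circ\Phi$ is the identity on general points of $\SM_\xi$. By Lemma \ref{lemma:lift}, it sends $E\otimes L$ to $E\otimes\rho(L)$ for some $\rho\in\Aut(J)$. The group $J[r]$ acts faithfully on $\SM_\xi$, so $\rho$ is the identity on $J[r]$. Thus $\Phi=T\circ\SA_\rho^\xi$ as rational maps.

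For the remaining claims we may assume that $\SB=\SB'$ and that $\Phi$ is induced by the identity. We may also assume that $\alpha'$ is rational \cite{MS80}. A suitable power $\mathcal L$ of the parabolic theta bundle on $\SB$ has two standard properties. On the $\alpha'$-semistable locus it is the pullback of a very ample line bundle $\SO(1)$ on $\SM'$ \cite{Sun00}. Its global sections vanish at every $\alpha'$-unstable bundle, by the Hilbert--Mumford weight of a destabilizing subbundle \cite{Hei17}.

Let $\mathcal U\subset\SB$ be the open substack of $\alpha$-semistable bundles at whose classes $\Phi$ is defined. It contains the bundles which are stable for both systems of weights, and the complement of these has codimension at least two in $\SB$. So $\Phi^*\SO(1)\cong\mathcal L$ on $\mathcal U$, and the sections of $\SO(1)$ extend to global sections of $\mathcal L$. At each $E\in\mathcal U$ one of them is nonzero, so $E$ is $\alpha'$-semistable. By density, $\Phi$ agrees with the natural map $\mathcal U\to\SM'$.

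If $\Phi$ is an isomorphism, apply this to $\Phi$ and $\Phi^{-1}$ to see that the semistable loci coincide. The converse follows from the uniqueness of good moduli spaces.
\end{proof}

\begin{corollary}
Let $\SM$ be ordinary.
\begin{enumerate}
\item Its $2$-birational automorphisms are the maps $T\circ\SA_\rho^\xi$ for which $T$ preserves the marked curve, the multiplicities and the degree. Its automorphisms are those for which $T$ also preserves the set of $\alpha$-semistable bundles.
\item Suppose that $D\ne\emptyset$, that $\SM'$ is ordinary and that all flags are full. Then $\SM$ and $\SM'$ are $2$-birational if and only if $r=r'$ and $(X,D)\cong(X',D')$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both parts follow from Theorem \ref{thm:maps}. For the second, note that for full flags an elementary Hecke transformation preserves the multiplicities and changes the degree by one.
\end{proof}

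\end{document}
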